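\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm,bbm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Cu}{\mathcal{Q}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\kql}{\bm{\Gamma}}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Near unconditionality from one extremal set]{Elton's near
unconditionality from one extremal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Berasategui proved that a basis of a quasi-Banach space
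is nearly unconditional if and only if it is quasi-greedy for largest
coefficients, and that its threshold function then has at most power growth.
We give a short, self-contained proof. The hypothesis is applied once, to a
set that maximizes a weighted norm, and no iteration over thresholds is
needed. The constants are explicit in every $p$-Banach space, and the same
choice of set recovers the finer estimates known for Banach spaces.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A normalized weakly null sequence in a Banach space may fail to have an
unconditional subsequence. Elton \cite{Elton} showed that some unconditionality
can always be rescued: along a suitable subsequence, one may project a vector
onto any set of coordinates whose coefficients are comparable to the largest
one. Dilworth, Kalton and Kutzarova \cite{DKK} later brought this property into
the study of the thresholding greedy algorithm. Let us fix the notation needed
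to discuss it.

By a \emph{basis} of a real or complex quasi-Banach space $\XX$ we mean a
bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that has a
bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. The
coefficients of each $f\in\XX$ then tend to zero, so the sets
\[
A(f,a)=\{n\in\NN\colon \abs{\xx_n^*(f)}\ge a\},\quad a>0,
\]
are finite. Let $\Cu$ be the set of vectors whose coefficients all have modulus
at most one, and let $\EE$ be the set of unimodular scalars. For $A\subset\NN$
finite and $\varepsilon\in\EE^\NN$ we write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n.
\]
We also put $\varepsilon(f)=(\sgn(\xx_n^*(f)))_{n=1}^\infty$, where
$\sgn(0)=1$.

For $0<a\le 1$, let $\phi(a)\in[1,\infty]$ be the best constant in the
inequality
\begin{equation}\label{eq:NU}
\norm{S_A(f)}\le\phi(a)\norm{f},\quad f\in\Cu,\ A\subset A(f,a).
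\end{equation}
The basis is \emph{nearly unconditional} if its \emph{threshold function}
$\phi$ is finite everywhere. Following \cite{AABW}, it is \emph{quasi-greedy
for largest coefficients} (QGLC) if there is a constant $L$ such that
\begin{equation}\label{eq:QGLC}
\norm{\Ind_{\varepsilon,A}}\le L\norm{\Ind_{\varepsilon,A}+g}
\end{equation}
whenever $A$ is finite, $\varepsilon\in\EE^\NN$, and the coefficients of
$g\in\Cu$ vanish on $A$. The least such $L$ is denoted by $\kql$; note that
$\kql\ge1$.

The main theorem of Albiac, Ansorena and Berasategui in \cite{AAB}
(Theorem~2.6 there) says that these two properties coincide, and that they force
a bound $\phi(a)\le Ca^{-d}$. Their proof has three stages. It imports from
\cite{AABW} a lemma comparing vectors with almost constant coefficients. An
absorption argument then shows that $\phi$ is finite near $1$. Finally, along
the lines of \cite{DKK}, finiteness is propagated to all thresholds by proving
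a submultiplicative inequality for $\phi$ and solving the resulting recurrence
\cite[Lemmas 2.2--2.4]{AAB}. We know of no other proof; later accounts such as
\cite{AAB2,AAT} quote this one.

The purpose of this note is to replace the three stages with one choice. Given
$f\in\Cu$, we take a set $B\subset A(f,a)$ that maximizes
\[
\Bigl(\min_{n\in B}\abs{\xx_n^*(f)}\Bigr)^d\norm{\Ind_{\varepsilon(f),B}},
\]
where $d$ is large. Truncating $f$ at the height of its smallest coefficient on
$B$ produces, after scaling, a vector to which \eqref{eq:QGLC} applies. The
part that was cut off is a combination of indicator sums at higher thresholds,
and maximality makes it small enough to be absorbed. This works at any
threshold $a$ directly.

Several ingredients have precedents. The closest is the proof of
\cite[Theorem 1.5]{AAB2}, on bounded-oscillation unconditionality, where a set
maximizing the \emph{unweighted} norm $\norm{\Ind_{\varepsilon(f),B}}$ is
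combined with absorption. That argument handles almost constant coefficients
and is again followed by an iteration. Truncation goes back to \cite{DKK} (for
an integral form, cf.\ \cite{BBG}), and Lemma~\ref{lem:binary} is a variant of
the $p$-convexity estimate \cite[Theorem 2.2]{AABW}. Replacing an iteration by
a weighted supremum is a device familiar from differential equations
\cite{Bielecki}. Our contribution is to use such a weight to select the set and
the truncation height together.

Section~\ref{sec:main} contains the whole proof of the theorem. In
Section~\ref{sec:Banach} we show that the same choice gives the more precise
Banach space estimates of \cite[Theorem 2.10]{AAB}, which were obtained there
by proving that the threshold functions are locally Lipschitz and integrating a
differential inequality. Section~\ref{sec:question} records a question.

We work in $p$-Banach spaces, $0<p\le1$, so that
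$\norm{f+g}^p\le\norm{f}^p+\norm{g}^p$. By the Aoki--Rolewicz theorem, every
quasi-Banach space is of this kind under an equivalent quasi-norm, and both
properties under study survive such a renorming. No other outside result is
used in the proofs.

\section{Characterization of near unconditionality}\label{sec:main}\noindent
Binary expansions reduce arbitrary coefficients to indicator sums.

\begin{lemma}\label{lem:binary}
Let $\XB$ be a basis of a $p$-Banach space. Given $F\subset\NN$ finite,
$\varepsilon\in\EE^\NN$ and nonnegative numbers $(c_n)_{n\in F}$, there are
sets $D_k\subset\{n\in F\colon c_n\ge 2^k\}$, $k\in\ZZ$, such that
\[
\norm{\sum_{n\in F}c_n\,\varepsilon_n\,\xx_n}^p
\le\sum_{k\in\ZZ}2^{kp}\norm{\Ind_{\varepsilon,D_k}}^p.
\]
\end{lemma}

\begin{proof}
Write each $c_n$ in base two, and let $D_k$ consist of those $n$ for which
$2^k$ occurs in the expansion. The vector on the left equals
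$\sum_{k}2^k\Ind_{\varepsilon,D_k}$, a convergent series in a
finite-dimensional space. Apply the $p$-triangle inequality.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{AAB}}]\label{thm:main}
Let $\XB$ be a basis of a $p$-Banach space $\XX$, $0<p\le1$. If $\XB$ is QGLC,
then it is nearly unconditional and
\[
\phi(a)\le Ca^{-d},\quad 0<a\le1,
\]
where $C$ and $d$ depend only on $\kql$ and $p$. Conversely, if $\XB$ is nearly
unconditional, then it is QGLC with $\kql\le\phi(1)$.
\end{theorem}

\begin{proof}
For the converse, apply \eqref{eq:NU} with $a=1$ to the vector
$f=\Ind_{\varepsilon,A}+g$ in \eqref{eq:QGLC}.

Assume now that $\XB$ is QGLC. Fix $d\ge2$, depending only on $\kql$ and $p$,
such that
\begin{equation}\label{eq:d}
\sum_{k\in\ZZ}\frac{2^{kp}}{(1+2^k)^{dp}}\le\frac{1}{2\kql^p}.
\end{equation}
This is possible by dominated convergence, since the $k$th term is at most
$2^{-\abs{k}p}$ and tends to zero as $d\to\infty$.

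Let $0<a\le1$ and $f\in\Cu$. We may suppose that $A(f,a)\neq\emptyset$. Write
$f_n=\xx_n^*(f)$ and $\varepsilon=\varepsilon(f)$. Among the finitely many
nonempty sets $B\subset A(f,a)$, choose one that maximizes
$(\min_{n\in B}\abs{f_n})^d\norm{\Ind_{\varepsilon,B}}$, and put
$t=\min_{n\in B}\abs{f_n}\in[a,1]$. By maximality,
\begin{equation}\label{eq:max}
\norm{\Ind_{\varepsilon,D}}\le(t/s)^d\norm{\Ind_{\varepsilon,B}},
\quad s\ge a,\ D\subset A(f,s).
\end{equation}
Set
\[
h=\sum_{n\in A(f,t)}\left(\frac{\abs{f_n}}{t}-1\right)\varepsilon_n\,\xx_n.
\]
The $n$th coefficient of $t^{-1}f-h$ is $\varepsilon_n$ if $n\in A(f,t)$, in
particular if $n\in B$, and has modulus less than one otherwise. Hence
\eqref{eq:QGLC} gives
\begin{equation}\label{eq:once}
\norm{\Ind_{\varepsilon,B}}\le\kql\norm{t^{-1}f-h}.
\end{equation}
The sets that Lemma~\ref{lem:binary} associates with $h$ satisfy
$D_k\subset A(f,(1+2^k)t)$. So, by \eqref{eq:max} and \eqref{eq:d},
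\[
\norm{h}^p\le\sum_{k\in\ZZ}\frac{2^{kp}}{(1+2^k)^{dp}}
\norm{\Ind_{\varepsilon,B}}^p
\le\frac{\norm{\Ind_{\varepsilon,B}}^p}{2\kql^p}.
\]
Thus \eqref{eq:once} yields
$\norm{\Ind_{\varepsilon,B}}^p\le\kql^pt^{-p}\norm{f}^p
+\frac12\norm{\Ind_{\varepsilon,B}}^p$, that is,
$t\norm{\Ind_{\varepsilon,B}}\le2^{1/p}\kql\norm{f}$. Since $t^d\le t$, taking
$s=a$ in \eqref{eq:max} we obtain
\[
\norm{\Ind_{\varepsilon,D}}\le2^{1/p}\kql a^{-d}\norm{f},\quad D\subset A(f,a).
\]
Finally, given $A\subset A(f,a)$, apply Lemma~\ref{lem:binary} with $F=A$ and
$c_n=\abs{f_n}\le1$. Now $D_k$ is empty for $k>0$, so
\[
\norm{S_A(f)}^p\le\sum_{k\le0}2^{kp}\cdot2\kql^pa^{-dp}\norm{f}^p
=\frac{2\kql^p}{1-2^{-p}}\,a^{-dp}\norm{f}^p.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constants}
Both constants can be taken proportional to $\kql$, namely
\[
C=\left(\frac{2}{1-2^{-p}}\right)^{1/p}\kql,\qquad d=2^{1+1/p}C.
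\]
The value of $C$ was found above. To check \eqref{eq:d}, put $y_k=2^{k-1}d$.
Bernoulli's inequality gives $(1+2^k)^{d/2}\ge1+y_k$, whence
\[
\frac{2^k}{(1+2^k)^d}\le\frac2d\,\frac{y_k}{(1+y_k)^2}
\le\frac2d\min\{y_k,y_k^{-1}\}.
\]
Summing two geometric series, we bound the left-hand side of \eqref{eq:d} by
$(2/d)^p\cdot2/(1-2^{-p})=1/(2\kql^p)$. In \cite{AAB}, an exponent that is
explicit in terms of $\kql$ is given only for $p=1$.
\end{remark}

\section{On the threshold functions in Banach spaces}\label{sec:Banach}\noindent
When $p=1$, an integral can take the place of the binary expansion, and the
exponent $d=\kql+1$ makes the absorption exact. All the integrands below are
step functions.

\begin{lemma}\label{lem:Banach}
Let $\XB$ be a QGLC basis of a Banach space. If $f\in\Cu$, $0<a\le1$ and
$D\subset A(f,a)$, then
\[
\norm{\Ind_{\varepsilon(f),D}}\le\kql a^{-\kql-1}\norm{f}.
\]
\end{lemma}

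\begin{proof}
We may suppose that $A(f,a)\neq\emptyset$. Define $\varepsilon$, $B$, $t$ and
$h$ as in the proof of Theorem~\ref{thm:main}, but with $d=\kql+1$.
Inequalities \eqref{eq:max} and \eqref{eq:once} still hold, since they do not
rely on \eqref{eq:d}. As $th=\int_t^1\Ind_{\varepsilon,A(f,s)}\,ds$, they give
\begin{align*}
t\norm{\Ind_{\varepsilon,B}}
&\le\kql\norm{f}+\kql\norm{\Ind_{\varepsilon,B}}\int_t^1(t/s)^{\kql+1}\,ds\\
&=\kql\norm{f}+(t-t^{\kql+1})\norm{\Ind_{\varepsilon,B}}.
\end{align*}
Hence $t^{\kql+1}\norm{\Ind_{\varepsilon,B}}\le\kql\norm{f}$, and
\eqref{eq:max} with $s=a$ finishes the proof.
\end{proof}

As in \cite{AAB}, let $\theta(a)$ and $\rho(a)$ be the best constants in the
inequalities
\[
\norm{S_{A(f,a)}(f)}\le\theta(a)\norm{f},\quad
a\norm{\Ind_{\varepsilon(f),A(f,a)}}\le\rho(a)\norm{f},\quad f\in\Cu.
\]

\begin{theorem}[{\cite[Theorem 2.10]{AAB}}]\label{thm:Banach}
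For a QGLC basis of a Banach space, $(\phi(a)+1)a^{\kql}$,
$(\theta(a)+1)a^{\kql}$ and $\rho(a)a^{\kql}$ are non-decreasing functions of
$a\in(0,1]$. Moreover,
\[
\phi(a)\le(\kql+1)a^{-\kql}-1,\quad\rho(a)\le\kql a^{-\kql},\quad 0<a\le1.
\]
\end{theorem}

\begin{proof}
Let $0<a\le b\le1$ and $f\in\Cu$. Put $r=a/b$, $\varepsilon=\varepsilon(f)$,
\[
u=\int_r^1\Ind_{\varepsilon,A(f,s)}\,ds,\qquad g=\frac{f-u}{r}.
\]
The $n$th coefficient of $g$ is $\varepsilon_n\min\{\abs{\xx_n^*(f)}/r,1\}$.
Therefore $g\in\Cu$, $\varepsilon(g)=\varepsilon$ and $A(g,b)=A(f,a)$. By
Lemma~\ref{lem:Banach}, for every finite set $A$,
\[
\norm{S_A(u)}\le\int_r^1\norm{\Ind_{\varepsilon,A\cap A(f,s)}}\,ds
\le(r^{-\kql}-1)\norm{f}.
\]
The choice $A=A(f,r)$ shows that $r\norm{g}\le r^{-\kql}\norm{f}$. So, if
$A\subset A(f,a)$,
\[
\norm{S_A(f)}\le r\norm{S_A(g)}+\norm{S_A(u)}
\le\bigl((\phi(b)+1)r^{-\kql}-1\bigr)\norm{f}.
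\]
When $A=A(f,a)$, we may write $\theta(b)$ in place of $\phi(b)$. Likewise,
\[
a\norm{\Ind_{\varepsilon,A(f,a)}}=rb\norm{\Ind_{\varepsilon,A(g,b)}}
\le\rho(b)r^{-\kql}\norm{f}.
\]
This proves the three monotonicity assertions. The stated bounds are the case
$b=1$, because $\phi(1)\le\kql$ and $\rho(1)\le\kql$ by \eqref{eq:QGLC}.
\end{proof}

\section{An open question}\label{sec:question}\noindent
The exponent in Theorem~\ref{thm:Banach} is not always optimal: if $\kql=1$,
then $\phi$ grows at most logarithmically
\cite[Theorem 3.1 and Proposition 4.2]{AAB}. We have not determined the best
exponent for larger constants.

\begin{question}
Given $L>1$, what is the infimum of those $d$ for which
$\sup_{0<a\le1}a^d\phi(a)<\infty$ for every basis of a Banach space with
$\kql\le L$?
\end{question}

\end{document}
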